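\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\vare}{\varepsilon}
\newcommand{\wt}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem*{lemmaC}{Lemma C}
\newtheorem*{lemmaD}{Lemma D}
\theoremstyle{remark}
\newtheorem{notation}{\sc Notation}
\newtheorem{remark}{\sc Remark}

\title[Semilinear wave equations with structural damping]
{A short proof of global existence\\ and of the asymptotic profile for semilinear\\ wave equations with structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semilinear wave equation; Structural damping; Asymptotic profile; Energy method in the Fourier space}
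\subjclass{primary 35L71, secondary 35L15, 35B40}

\begin{document}

\begin{abstract}
We give a short proof of Yamazaki's theorems on small global solutions of
$u_{tt}-\Delta u+(-\Delta)^\sigma u_t=f(u)$, $0<\sigma<\frac12$, and on their asymptotic profile, in all dimensions $n\ge2$.
The linear estimates follow from one energy identity at complex frequencies, and the nonlinear estimates reduce by scaling to time-independent inequalities.
We obtain the rate of convergence stated by Yamazaki, after restoring a term that comes from the mass of the initial displacement. We also determine exactly when this term can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\sigma\in(0,\frac12)$. We study small real-valued solutions of
\begin{equation}\label{NW}
\begin{cases}
u_{tt}-\Delta u+(-\Delta)^\sigma u_t=f(u), & t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n.
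\end{cases}
\end{equation}
Throughout the paper, $s$ and $p$ satisfy
\begin{equation}\label{pass}
s\ge1,\qquad [s]<p,\qquad p\le1+\frac2{n-2s}\quad\text{if }2s<n,
\end{equation}
where $[s]$ is the integer part of $s$, and $f\in C^{[s]}(\R)$ satisfies
\begin{equation}\label{fass}
|f^{(j)}(u)|\le C|u|^{p-j}\qquad(0\le j\le[s]).
\end{equation}

For $f=0$, solutions behave for large times like those of $v_t+(-\Delta)^{1-\sigma}v=0$; see Karch \cite{K}, D'Abbicco and Ebert \cite{AE1}, and Ikehata and Takeda \cite{IT}. For the semilinear problem with
\[
p>p_\sigma:=1+\frac{2}{n-2\sigma},
\]
D'Abbicco and Reissig \cite{DR} and D'Abbicco and Ebert \cite{AE2} constructed small global solutions under conditions that limit the dimension when $p$ is near $p_\sigma$.

For $\sigma=0$, Hayashi, Kaikina and Naumkin \cite{HKN} had reached all dimensions by working in weighted $L^2$ spaces (see also \cite{IIW}). Yamazaki \cite{Y} carried this approach over to $0<\sigma<\frac12$. The results there are global existence for all $n\ge2$ \cite[Theorem 2, Proposition 1]{Y} and the asymptotic profile with a rate \cite[Theorem 3]{Y}. We know of no other proof of them in their full range.

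The purpose of this paper is to prove these results more simply, using only the classical inequalities listed in Section 3. There are three simplifications.

First, we never compute the characteristic roots. In \cite{Y} the two propagators are split according to the roots and into three frequency zones, and the pieces are differentiated separately. We apply the energy method in the Fourier space, used for this equation by Ikehata and Natsume \cite{IN}, at \emph{complex} frequencies. Cauchy's inequalities then bound all derivatives of both symbols at all frequencies at once (Lemma \ref{symbol}).

Second, the low frequency kernels are dominated pointwise by truncated Riesz kernels. The weighted estimates therefore reduce to the Hardy--Littlewood--Sobolev inequality. Pointwise bounds for the low frequency kernel were used for $\sigma=0$ in \cite{IIOW}.

Third, in scaling variables (as in Gallay and Raugel \cite{GR}) the nonlinear estimates do not involve time, and the Duhamel integrand has a single majorant (Lemma \ref{conv}). Derivatives of $f(u)$ are handled by Moser's argument \cite{M}. Following Kato \cite{Ka}, we contract in a weaker norm, here $L^2$. No weighted or higher order estimate of differences is needed, nor is the Lipschitz condition on $f^{([s])}$ imposed in \cite{Y}.

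From \cite{HKN,Y} we keep the solution space, the distribution of the weight over a convolution, and the splitting of the Duhamel integral at $t/2$. The use of Lorentz norms is from \cite{Y}.

One point of the statement needs correction. The estimate of \cite[Theorem 3]{Y} leaves out a term proportional to $\int u_0\,dx$, and for some parameters it fails even when $f=0$. Theorem \ref{profile} restores this term and keeps the same rate. It implies the original estimate in every case where that estimate is true (Remark \ref{compare}).

\medskip
The plan is as follows.
\begin{itemize}
\item Section 2 states the results, and Section 3 recalls the classical tools.
\item Sections 4 and 5 treat the linear equation.
\item Sections 6 and 7 treat the nonlinear term and its Duhamel integral.
\item Section 8 completes the proofs.
\end{itemize}

\section{Main Results}

\begin{notation}
The symbols $\lesssim$ and $\sim$ denote inequalities up to constants. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\wt=(1+|x|^2)^{1/2}$, $|D|=(-\Delta)^{1/2}$, $[a]_+=\max\{a,0\}$, and $H^{0,\delta}=\{\varphi:\wt^\delta\varphi\in L^2\}$. The Fourier transform is $\hat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi\,dx$. We always use
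\[
\rho=|\xi|,\qquad\beta=2-2\sigma,\qquad\lambda=\lambda(t)=(1+t)^{1/\beta}.
\]
\end{notation}

\begin{notation}
For $0\le\mu<\frac n2$, let $\|\cdot\|_{(\mu)}$ be the norm of the Lorentz space $L^{q,2}$ with $\frac1q=\frac12+\frac\mu n$. Let $\|\cdot\|_{(n/2)}=\|\cdot\|_1$. Then $\|\cdot\|_{(0)}=\|\cdot\|_2$ and $\|\varphi(\cdot/\ell)\|_{(\mu)}=\ell^{n/2+\mu}\|\varphi\|_{(\mu)}$.
\end{notation}

\begin{notation}
Let $k_1(t,\rho)$ be the solution of
\[
y''+\rho^{2\sigma}y'+\rho^2y=0,\qquad y(0)=0,\quad y'(0)=1,
\]
and let $k_0=k_1'+\rho^{2\sigma}k_1$. Primes on these functions are $t$-derivatives. Let $K_i(t)$ be the Fourier multiplier with symbol $k_i$. As usual, we understand \eqref{NW} in Duhamel's form
\begin{equation}\label{Phi}
u(t)=\Phi u(t):=K_0(t)u_0+K_1(t)u_1+\int_0^tK_1(t-\tau)f(u(\tau))\,d\tau .
\end{equation}
Finally, $H(t)=\F^{-1}[e^{-t\rho^\beta}]$ and $G(t)=\F^{-1}[\rho^{-2\sigma}e^{-t\rho^\beta}]$.
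\end{notation}

The first theorem is \cite[Theorem 2]{Y} in this notation.

\begin{thm}[Global existence]\label{existence}
Let $p>p_\sigma$ and put $\gamma_p=[\frac2{p-1}-\frac n2]_+$.

\emph{(Case 1)} If $p\le1+\frac4{n+2-4\sigma}$, let $\gamma_p+2\sigma-1<\delta\le\gamma_p$ and
\[
N_0=\|u_0\|_{H^s}+\|\wt^\delta u_0\|_2+\|\wt^\delta u_0\|_{(1-2\sigma)}
+\|u_1\|_{\dot H^{s-1}}+\|\wt^\delta u_1\|_{(1)}.
\]

\emph{(Case 2)} If $p>1+\frac4{n+2-4\sigma}$, let $\delta=0$, $\gamma_p<\mu_0<\frac n2$, $\gamma_p+2\sigma<\mu_1<\frac n2$ and
\[
N_0=\|u_0\|_{H^s}+\|u_0\|_{(\mu_0)}+\|u_1\|_{H^{s-1}}+\|u_1\|_{(\mu_1)}.
\]

In either case, if $N_0$ is small enough, then \eqref{NW} has a unique solution in
\begin{equation}\label{class}
C([0,\infty);H^s\cap H^{0,\delta})\cap C^1([0,\infty);H^{s-1}).
\end{equation}
\end{thm}

It is a consequence of the next proposition, in which $\gamma$ measures the decay of the $L^2$ norm.

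\begin{prop}[Global existence and decay]\label{decay}
Assume that
\begin{gather}
0<\gamma\le\tfrac n2-2\sigma,\qquad\kappa:=(p-1)\big(\gamma+\tfrac n2\big)-2>0,\label{gamma}\\
0\le\delta<\gamma,\qquad\gamma+2\sigma-\delta\le\mu\le1,\qquad\mu<\tfrac n2\ \text{ if }\delta>0.\label{delta}
\end{gather}
There is $\vare>0$ such that, if
\begin{align*}
N:={}&\|u_0\|_{H^s}+\|u_0\|_{(\gamma)}+\|u_1\|_{H^{s-1}}+\|u_1\|_{(\gamma+2\sigma)}\\
&+\|\wt^\delta u_0\|_2+\|\wt^\delta u_0\|_{(\mu-2\sigma)}+\|\wt^\delta u_1\|_{(\mu)}\le\vare,
\end{align*}
then \eqref{NW} has a solution $u$ in the class \eqref{class}. It is unique in $C([0,\infty);H^s)$, and $\sup_{t\ge0}\|u(t)\|_{X(t)}\lesssim N$, where
\[
\|\varphi\|_{X(t)}:=\lambda^{\gamma}\|\varphi\|_2+\lambda^{\gamma-\delta}\||x|^\delta\varphi\|_2+\lambda^{\gamma+s}\||D|^s\varphi\|_2 .
\]
\end{prop}

\begin{remark}
This contains \cite[Proposition 1]{Y}. For $1\le r<\frac{2n}{n+4\sigma}$, take $\gamma=n(\frac1r-\frac12)-2\sigma$ and $\mu=\gamma+2\sigma-\delta$. Then $\kappa>0$ means $p>1+\frac{2r}{n-2r\sigma}$, and \eqref{delta} means $\delta\ge0$ and $n(\frac1r-\frac12)-1\le\delta<\gamma$.

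The three weighted norms in $N$ are those of \cite{Y}. By Lemma A below, they control $\|u_0\|_{(\gamma)}$ and, when $r>1$, also $\|u_1\|_{(\gamma+2\sigma)}$. When $r=1$, the latter is $\|u_1\|_1$, which is assumed small in \cite{Y}. Finally,
\[
\|u_1\|_{H^{s-1}}\lesssim\|u_1\|_{(\gamma+2\sigma)}+\||D|^s(1-\Delta)^{-1/2}u_1\|_2 .
\]
\end{remark}

The main result concerns the case $r=1$.

\begin{thm}[Asymptotic profile]\label{profile}
Let $u$ be the solution given by Proposition \ref{decay} with $\gamma=\frac n2-2\sigma$, so that $\kappa=(p-1)(n-2\sigma)-2$. Let
\begin{equation}\label{nu}
\begin{aligned}
&0<\nu<\min\Big\{\frac n4(p-2)+\frac{p\delta}2,\ \delta\Big\},\\
&\nu<\frac{\delta}{2s}\Big(n-\frac p2(n-2s)\Big)\quad\text{if }2s<n.
\end{aligned}
\end{equation}
Let $\theta\in[0,1]$, and assume that $\wt^{[\theta-2\sigma]_+}u_0$ and $\wt^\theta u_1$ belong to $L^1$. Put
\begin{gather*}
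\vartheta_0=\int_{\R^n} u_0\,dx,\qquad
\varTheta=\int_{\R^n} u_1\,dx+\int_0^\infty\!\!\int_{\R^n} f(u)\,dx\,d\tau,\\
\omega=\min\{\kappa,\ 2-4\sigma,\ 2\nu,\ \theta\},\qquad
\Gamma=\min\Big\{\frac{\gamma+\omega}\beta,\ \frac\gamma{2\sigma}\Big\}.
\end{gather*}
Then
\begin{equation}\label{main}
\|u(t)-\varTheta G(t)-\vartheta_0H(t)\|_2\le Ct^{-\Gamma}\qquad(t\ge1),
\end{equation}
where $C$ depends on the data only through the two weighted $L^1$ norms.
\end{thm}

\begin{remark}\label{compare}
In \cite[Theorem 3]{Y}, where we take the range of $\theta$ from \cite[Theorem 1]{Y}, the assertion is
\begin{equation}\label{old}
\|u(t)-\varTheta G(t)\|_2\le Ct^{-\Gamma}
\end{equation}
with the same $\Gamma$. We have $\|G(t)\|_2\sim t^{-\gamma/\beta}$ and $\|H(t)\|_2\sim t^{-n/(2\beta)}$. So \eqref{old} is trivial for $t\le1$. By \eqref{main}, it holds for $t\ge1$ \emph{if and only if} $\vartheta_0=0$ or $\Gamma\le\frac n{2\beta}$.

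The remaining case does occur. Take $n=2$, $\sigma=\frac1{10}$, $s=1$, $p=3$, $\delta=\frac12$, $\nu=\frac14$ and $\theta=1$. Then $\Gamma=\frac{13}{18}$. But $f=0$, $u_1=0$ and $\vartheta_0\ne0$ give $\varTheta=0$ and $\|u(t)\|_2\sim t^{-10/18}$ for large $t$.

In all cases \eqref{old} holds with $\omega$ replaced by $\min\{\omega,2\sigma\}$. Hence $\varTheta G$ is the asymptotic profile whenever $\varTheta\neq0$ and $\theta>0$, as asserted in \cite{Y}.
\end{remark}

\section{Preliminary lemmas}

The first lemma consists of the Hardy--Littlewood--Sobolev, H\"older and interpolation inequalities in Lorentz spaces (see \cite{O,BL}).

\begin{lemmaA}
Let $0<\mu<\frac n2$ and $\frac1q=\frac12+\frac\mu n$. Then
\[
\||x|^{\mu-n}*\varphi\|_2\sim\||D|^{-\mu}\varphi\|_2\lesssim\|\varphi\|_{(\mu)}\lesssim\|\varphi\|_q .
\]
Moreover, $\|\varphi\|_{(\mu+b)}\lesssim\|\wt^\delta\varphi\|_{(\mu)}$ if $0\le b\le\delta$ and $\mu+b<\frac n2$, and $\|\varphi\|_{(b)}\lesssim\|\varphi\|_2+\|\varphi\|_{(\mu)}$ if $0\le b\le\mu$.
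\end{lemmaA}

\begin{lemmaB}[Sobolev and H\"older inequalities]
Let $I$ be the interval $(\frac{2n}{n+2\delta},\frac{2n}{n-2s}]$ if $2s<n$, and $(\frac{2n}{n+2\delta},\infty)$ otherwise. Then
\[
\|\varphi\|_q\lesssim\|\varphi\|_{H^s}+\|\wt^\delta\varphi\|_2\qquad(q\in I),
\]
and the weighted term is not needed for $q\ge2$. Also, $\|\varphi\|_b\lesssim\|\varphi\|_{H^a}$ if $0\le a<\frac n2$ and $\frac1b=\frac12-\frac an$.
\end{lemmaB}

\begin{lemmaC}[Gagliardo--Nirenberg inequality \cite{N}]
Let $a,b\in(1,\infty)$, let $1\le i\le k$ be integers, and let $\frac1{b_i}=(1-\frac ik)\frac1a+\frac ik\frac1b$. Then
\[
\|\nabla^i\varphi\|_{b_i}\lesssim\|\varphi\|_a^{1-i/k}\|\nabla^k\varphi\|_b^{i/k}\qquad(\varphi\in C_c^\infty).
\]
\end{lemmaC}

\begin{lemmaD}[{Bessel kernel \cite[Chapter V, \S3]{S}}]
We have $(1-\Delta)^{-1/2}\varphi=J*\varphi$, where $0\le J(x)\lesssim|x|^{1-n}e^{-c|x|}$ for some $c>0$.
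\end{lemmaD}

\section{Decay estimates for the kernels}

\subsection{Estimate of the symbols}

\begin{lemma}\label{symbol}
Put $\rho_*=\min\{\rho,1\}$. There is $c\in(0,\frac12]$ such that, for every multi-index $\alpha$, all $t\ge0$ and all $\xi\ne0$,
\[
|\partial_\xi^\alpha k_0|+|\partial_\xi^\alpha k_1'|+(\rho^{2\sigma}+\rho)|\partial_\xi^\alpha k_1|
\lesssim\rho_*^{-|\alpha|}e^{-ct\rho_*^\beta}.
\]
\end{lemma}

\begin{proof}
The equation defining $k_1$ depends holomorphically on $\rho$ in the right half-plane, and so do $k_1$, $k_1'$ and $k_0$. Fix $\rho>0$ and a complex $z$ with $|z-\rho|\le\epsilon\rho_*$. Put $A=\rho^{2\sigma}$, $a=z^{2\sigma}$, $y=k_1(t,z)$ and $v=y'+ay=k_0(t,z)$. Then $y''=-ay'-z^2y$ and $v'=-z^2y$. Hence the energy
\[
E=|y'|^2+|v|^2+2\rho^2|y|^2\sim|y'|^2+(A+\rho)^2|y|^2
\]
satisfies $E(0)=2$ and
\[
E'=-2(\re a)|y'|^2-2\re(z^2\bar a)|y|^2-4\re\big((z^2-\rho^2)y\bar y'\big).
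\]
If $\epsilon\le\frac1{12}$ is small, independently of $\rho$, then
\[
\re a\ge\tfrac34A,\qquad\re(z^2\bar a)\ge\tfrac34A\rho^2,\qquad|z^2-\rho^2|\le3\epsilon\rho_*\rho\le\tfrac14A\rho .
\]
Therefore $E'\le-A(|y'|^2+\rho^2|y|^2)$. Since $A\ge A\rho^2/(A+\rho)^2\ge\frac14\rho_*^\beta$, we get $E'\le-2c\rho_*^\beta E$. Thus
\[
|v|+|y'|+(A+\rho)|y|\lesssim e^{-ct\rho_*^\beta}
\]
on the whole disc $|z-\rho|\le\epsilon\rho_*$. By Cauchy's inequalities, each $\rho$-derivative costs a factor $\rho_*^{-1}$. The same is true of $\xi$-derivatives, because $|\partial_\xi^\alpha\rho|\lesssim\rho_*^{1-|\alpha|}$ for $\alpha\neq0$.
\end{proof}

Since $(\lambda\rho)^\beta\lesssim1+t\rho_*^\beta$ for $\rho\le2$, it follows that, for $i=0,1$ and every $M$,
\begin{alignat}{2}
|\partial_\xi^\alpha k_i|&\lesssim\rho^{-2\sigma i-|\alpha|}(1+\lambda\rho)^{-M}&\qquad&(0<\rho\le2),\label{low}\\
|\partial_\xi^\alpha k_i|&\lesssim\rho^{-i}e^{-ct}&&(\rho\ge1).\label{high}
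\end{alignat}

\subsection{Estimate of the propagators}

\begin{lemma}\label{linear}
Let $0<\gamma\le\frac n2-2\sigma$, $2\sigma<\mu\le1$, $i\in\{0,1\}$, $j\in\{0,s\}$ and $g\in L^2$. Then
\begin{align}
\||D|^jK_i(t)g\|_2&\lesssim\lambda^{-\gamma-j}\big(\|g\|_{(\gamma+2\sigma i)}+\|g\|_{H^{s-i}}\big),\label{L1}\\
\||D|^jK_1(t)g\|_2&\lesssim\lambda^{2\sigma-\mu}\||D|^{j-\mu}g\|_2 .\label{L2}
\end{align}
If $0<\delta<\gamma$ and $\mu<\frac n2$, then
\begin{align}
\|\wt^\delta K_0(t)g\|_2&\lesssim\lambda^{\delta-\gamma}\|g\|_{(\gamma)}
+\lambda^{2\sigma-\mu}\big(\|\wt^\delta g\|_{(\mu-2\sigma)}+\|\wt^\delta g\|_2\big),\label{W0}\\
\|\wt^\delta K_1(t)g\|_2&\lesssim\lambda^{\delta-\gamma}\|g\|_{(\gamma+2\sigma)}
+\lambda^{2\sigma-\mu}\|\wt^\delta g\|_{(\mu)},\label{W1}
\end{align}
and $t\mapsto K_i(t)g$ is continuous in $H^{0,\delta}$ when the corresponding right-hand side is finite.
\end{lemma}

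\begin{proof}
(Step 1) By \eqref{low} and \eqref{high}, $|k_1|\lesssim\lambda^{2\sigma-\mu}\rho^{-\mu}$ for all $\rho$. This gives \eqref{L2}.

In \eqref{L1}, the frequencies $\rho\ge1$ contribute $O(e^{-ct}\|g\|_{H^{s-i}})$. For $\rho\le1$ we have $\rho^j|k_i|\lesssim\lambda^{-\gamma-j}\rho^{-\gamma-2\sigma i}$, and Lemma A applies if $\gamma+2\sigma i<\frac n2$. If $\gamma+2\sigma i=\frac n2$, use instead $|\hat g|\le\|g\|_1$ and $\|\rho^{j-2\sigma i}(1+\lambda\rho)^{-M}\|_2\sim\lambda^{-\gamma-j}$.

(Step 2) Let $\chi\in C_c^\infty(\{\rho<2\})$ equal $1$ for $\rho\le1$. Split $\chi k_i$ smoothly into dyadic pieces supported in $\rho\sim h$, $h=1,\frac12,\frac14,\dots$. Integration by parts and \eqref{low} give
\begin{equation}\label{kernel}
|\F^{-1}[\chi k_i](x)|\lesssim\sum_h\frac{h^{n-2\sigma i}}{(1+h\lambda)^{n+1}(1+h|x|)^{n+1}}
\lesssim(\lambda+|x|)^{2\sigma i-n}.
\end{equation}
Since $\wt^\delta\lesssim(\lambda+|x-y|)^\delta+\langle y\rangle^\delta$, we obtain
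\[
\wt^\delta|\chi(D)K_i(t)g|\lesssim(\lambda+|x|)^{2\sigma i+\delta-n}*|g|+(\lambda+|x|)^{2\sigma i-n}*(\wt^\delta|g|).
\]
For $0\le b<a\le\frac n2$,
\[
\|(\lambda+|x|)^{b-n}*\varphi\|_2\lesssim\lambda^{b-a}\|\varphi\|_{(a)} .
\]
Indeed, for $a<\frac n2$ this follows from $(\lambda+|x|)^{b-n}\le\lambda^{b-a}|x|^{a-n}$ and Lemma A. For $a=\frac n2$ it is Young's inequality. Taking $a=\gamma+2\sigma i$ in the first convolution and $a=\mu-2\sigma+2\sigma i$ in the second proves \eqref{W0} and \eqref{W1} for $\chi(D)K_i$.

(Step 3) By \eqref{high}, all derivatives of $(1-\chi)\langle\xi\rangle^ik_i$ are $O(e^{-ct})$. Multiplication by this function therefore has norm $O(e^{-ct})$ on $H^\delta$, by the Leibniz rule for integer $\delta$ and by interpolation in general. By Plancherel's theorem,
\[
\|\wt^\delta(1-\chi(D))K_i(t)g\|_2\lesssim e^{-ct}\|\wt^\delta(1-\Delta)^{-i/2}g\|_2 .
\]
This completes \eqref{W0}. For $i=1$, Lemma D gives $\wt^\delta J\lesssim|x|^{\mu-n}$. Hence $\wt^\delta|J*g|\lesssim|x|^{\mu-n}*(\wt^\delta|g|)$, and Lemma A completes \eqref{W1}.

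(Step 4) By density it suffices to prove continuity for $g\in C_c^\infty$. Then $K_i(\cdot)g$ is continuous in $L^2$ and bounded in $H^{0,\delta'}$ for some $\delta'\in(\delta,\gamma)$. It is therefore continuous in $H^{0,\delta}$.
\end{proof}

\section{Asymptotic profile for the linear equation}

In this section $\gamma=\frac n2-2\sigma$. We repeatedly use
\begin{equation}\label{gauss}
\|\rho^be^{-t\rho^a}\|_2=Ct^{-(b+n/2)/a}\qquad(a>0,\ b>-\tfrac n2).
\end{equation}

\begin{lemma}\label{lindiff}
For $t>0$ and $0\le\eta\le1$,
\begin{align}
\|K_0(t)g-H(t)*g\|_2&\lesssim\lambda^{-\frac n2-2+4\sigma}\|g\|_1+e^{-ct}\|g\|_2,\label{D0}\\
\|K_1(t)g-G(t)*g\|_2&\lesssim\big(\lambda^{-\gamma-2+4\sigma}+(1+t)^{-\frac\gamma{2\sigma}}\big)\|g\|_1+e^{-ct}\|g\|_{H^{-2\sigma}},\label{D1}\\
\|H(t)*g-\hat g(0)H(t)\|_2&\lesssim t^{-(\gamma+2\sigma+\eta)/\beta}\||x|^\eta g\|_1,\label{M0}\\
\|G(t)*g-\hat g(0)G(t)\|_2&\lesssim t^{-(\gamma+\eta)/\beta}\||x|^\eta g\|_1.\label{M1}
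\end{align}
\end{lemma}

\begin{proof}
The last two estimates follow from \eqref{gauss} and
\begin{equation}\label{holder}
|\hat g(\xi)-\hat g(0)|\le2\rho^\eta\||x|^\eta g\|_1 .
\end{equation}
In the first two, the frequencies $\rho\ge1$ give the exponential terms, by \eqref{high}.

Let $\rho\le1$, $A=\rho^{2\sigma}$ and $B=\rho^\beta\le A$. Then $AB=\rho^2$, and $|k_1|\lesssim A^{-1}e^{-cBt}$ by Lemma \ref{symbol}. The functions $k_1'$ and $w=k_0-Bk_1$ equal $1$ at $t=0$ and satisfy
\[
k_1''+Ak_1'=-ABk_1,\qquad w'+Bw=-B^2k_1 .
\]
Integrating these equations and using $c\le\frac12$, we find
\[
|k_1'-e^{-At}|+|w-e^{-Bt}|+|Bk_1|\lesssim(B/A)e^{-cBt}.
\]
Since $k_0=w+Bk_1$ and $Ak_1=k_0-k_1'$, this gives
\[
|k_0-e^{-Bt}|+|Ak_1-e^{-Bt}+e^{-At}|\lesssim\rho^{2-4\sigma}e^{-ct\rho^\beta}.
\]
Now \eqref{D0} and \eqref{D1} follow from $|\hat g|\le\|g\|_1$ and \eqref{gauss}, applied with $1+t$ in place of $t$ since $\rho\le1$.
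\end{proof}

Added together, these estimates give the linear result \cite[Theorem 1]{Y} for $n\ge2$.

\section{Estimate of the nonlinear term}

From now on we assume \eqref{gamma} and \eqref{delta}. We fix $m$ with
\begin{equation}\label{m}
2\sigma<m\le1,\qquad s-[s]\le m<\tfrac n2,\qquad\gamma-\delta\le m-2\sigma\ \text{ if }\delta>0,
\end{equation}
taking $m=1$ for $n\ge3$ and $m<1$ close to $1$ for $n=2$.

\begin{lemma}\label{nonlinear}
For $u,v\in H^s$,
\begin{equation}\label{lip}
\|f(u)-f(v)\|_{(m)}\lesssim(\|u\|_{H^s}+\|v\|_{H^s})^{p-1}\|u-v\|_2 .
\end{equation}
Let $\tau\ge0$, $\ell=\lambda(\tau)$, $\|u\|_{X(\tau)}\le R$ and $F=f(u)$. Then, for $j\in\{0,s\}$,
\begin{align}
\|F\|_{(\gamma+2\sigma)}+\|F\|_{H^{s-1}}&\lesssim R^p\ell^{-\beta-\kappa},\label{N1}\\
\ell^j\||D|^{j-m}F\|_2+\ell^{-\delta}\|\wt^\delta F\|_{(m)}&\lesssim R^p\ell^{-\beta-\kappa}\ell^{m-2\sigma-\gamma}.\label{N2}
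\end{align}
If $\gamma=\frac n2-2\sigma$ and \eqref{nu} holds, then there is $\eta_0>2\nu$ such that
\begin{equation}\label{N3}
\||x|^\eta F\|_1\lesssim R^p\ell^{\eta-\beta-\kappa}\qquad(0\le\eta\le\eta_0).
\end{equation}
\end{lemma}

\begin{proof}
(Step 1) Put $a=n(p-1)/m$. Then $a>2$ by \eqref{gamma}, and $a\in I$ by \eqref{pass}. Hence $\|\varphi\|_a\lesssim\|\varphi\|_{H^s}$. By Lemma A and H\"older's inequality,
\begin{equation}\label{product}
\||\varphi|^{p-1}\psi\|_{(m)}\lesssim\|\varphi\|_a^{p-1}\|\psi\|_2 .
\end{equation}
Together with \eqref{fass} for $f'$, this gives \eqref{lip}.

(Step 2) Put $d=\gamma+\frac n2$ and write
\begin{equation}\label{scale}
u(x)=\ell^{-d}U(x/\ell),\qquad F(x)=\ell^{-pd}V(x/\ell).
\end{equation}
Then $\|U\|_{X(0)}=\|u\|_{X(\tau)}\le R$. Also $V=f_\ell(U)$, where $f_\ell(y)=\ell^{pd}f(\ell^{-d}y)$ satisfies \eqref{fass} with the same constant. We have $pd=\frac n2+\gamma+2\sigma+\beta+\kappa$, $\wt\le\ell\langle x/\ell\rangle$ and $\|F\|_{H^{s-1}}\le\ell^{n/2-pd}\|V\|_{H^{s-1}}$. So it suffices to prove \eqref{N1}--\eqref{N3} with $\ell=1$ and $V$ in place of $F$.

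(Step 3) The bounds for $\|\wt^\delta V\|_{(m)}$ and $\||D|^{-m}V\|_2$ follow from \eqref{product} and Lemma A.

Next let $k=[s]$ and $\frac1b=\frac12-\frac{s-k}n$, so that $\|\nabla^kU\|_b\lesssim R$. Let $\frac1q=\frac{p-1}a+\frac1b=\frac12+\frac{m+k-s}n$. By \eqref{m}, $1<q\le2$. For $U\in C_c^\infty$, the derivative $\nabla^kV$ is bounded by a sum of products
\[
|U|^{p-l}|\nabla^{i_1}U|\cdots|\nabla^{i_l}U|,\qquad i_1+\dots+i_l=k,\quad i_1,\dots,i_l\ge1 .
\]
By H\"older's inequality and Lemma C, each product has $L^q$ norm $\lesssim\|U\|_a^{p-1}\|\nabla^kU\|_b$. Lemma A then gives
\[
\||D|^{s-m}V\|_2\lesssim\|\nabla^kV\|_q\lesssim\|U\|_{H^s}^p .
\]
This extends to all $U\in H^s$ by approximation, using \eqref{lip} and weak compactness. Thus \eqref{N2} holds. Since $-m\le0\le s-1\le s-m$, we also get $\|V\|_{H^{s-1}}\lesssim R^p$.

(Step 4) Define $r\in[1,2)$ by $\frac nr=\frac n2+\gamma+2\sigma$. Then $\|V\|_{(\gamma+2\sigma)}\lesssim\|U\|_{pr}^p$. So \eqref{N1} follows once we show that $pr$ is an interior point of $I$.

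If $2s<n$, then $pr<2p\le\frac{2n}{n-2s}$ by \eqref{pass}. The lower bound is clear if $p>2$. If $p\le2$, then $(p-1)\frac nr>2\ge p$ by \eqref{gamma}, and hence $\frac n{pr}<\frac nr-1\le\frac n2+\delta$ by \eqref{delta}.

(Step 5) The conditions \eqref{nu} are open, so they also hold for $\eta_0/2$ with some $\eta_0>2\nu$. They imply that $\eta_0<2\delta$ and that $\tilde q=(p\delta-\eta_0)/(\delta-\eta_0/2)$ lies in $I$. By H\"older's inequality,
\[
\int\wt^{\eta_0}|U|^p\,dx\le\|\wt^\delta U\|_2^{\eta_0/\delta}\|U\|_{\tilde q}^{p-\eta_0/\delta}\lesssim R^p .
\]
This proves \eqref{N3}.
\end{proof}

\section{Estimates of the Duhamel term}

In this section $F(\tau)=f(u(\tau))$ and $\ell=\lambda(\tau)$. Thus $\ell^{-\beta-\kappa}=(1+\tau)^{-1-\kappa/\beta}$ is integrable.

\subsection{Decay estimate}

\begin{lemma}\label{conv}
If $\|u(\tau)\|_{X(\tau)}\le R$ for $0\le\tau\le t$, then
\begin{equation}\label{majorant}
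\|K_1(t-\tau)F(\tau)\|_{X(t)}\lesssim R^p\Big(\frac{1+t}{1+t-\tau}\Big)^{1/2}(1+\tau)^{-1-\kappa/\beta}.
\end{equation}
In particular, the integral of the left-hand side over $[0,t]$ is $O(R^p)$, and its integral over $[t/2,t]$ is $O(R^p\lambda^{-\kappa})$.
\end{lemma}

\begin{proof}
Put $\tilde\ell=\lambda(t-\tau)$ and $Q=(\lambda/\tilde\ell)^{m-2\sigma}\ge1$. Since $m-2\sigma<\beta/2$, it suffices to bound each term of the norm by $R^p\ell^{-\beta-\kappa}Q$.

Consider the terms with $|D|^j$, $j\in\{0,s\}$. If $\tau\le t/2$, then $\tilde\ell\sim\lambda$, and the bound follows from \eqref{L1} and \eqref{N1}. If $\tau\ge t/2$, then $\ell\sim\lambda$, and it follows from \eqref{L2} with $\mu=m$ and \eqref{N2}.

The weighted term needs attention only if $\delta>0$. By \eqref{W1} with $\mu=m$, \eqref{N1} and \eqref{N2}, it is at most a constant times
\[
R^p\ell^{-\beta-\kappa}\Big((\lambda/\tilde\ell)^{\gamma-\delta}+Q\,(\ell/\lambda)^{m-2\sigma-\gamma+\delta}\Big).
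\]
Both summands are at most $Q$, by \eqref{m}.
\end{proof}

\subsection{Diffusion estimate}

\begin{lemma}\label{diff}
Under the assumptions of Theorem \ref{profile}, we have for $t\ge1$
\[
\Big\|\int_0^tK_1(t-\tau)F(\tau)\,d\tau-G(t)\int_0^\infty\hat F(\tau,0)\,d\tau\Big\|_2\lesssim t^{-\Gamma}+W(t),
\]
where
\[
W(t):=\int_0^{t/2}\big\|\hat G(t/2)\big(\hat F(\tau,\cdot)-\hat F(\tau,0)\big)\big\|_2\,d\tau .
\]
\end{lemma}

\begin{proof}
By \eqref{N1}, $\|F(\tau)\|_1+\|F(\tau)\|_2\lesssim\ell^{-\beta-\kappa}$. Hence the parts of the two integrals with $\tau\ge t/2$ are $O(\lambda^{-\gamma-\kappa})$ in $L^2$, by Lemma \ref{conv} and \eqref{gauss} respectively.

On $[0,t/2]$ we make three replacements. Replacing $K_1(t-\tau)F(\tau)$ by $G(t-\tau)*F(\tau)$ costs $O(t^{-\Gamma})$, by \eqref{D1}. Replacing this by $\hat F(\tau,0)G(t-\tau)$ costs $O(W(t))$, since $0\le\hat G(t-\tau)\le\hat G(t/2)$. Finally, $|\hat G(t-\tau)-\hat G(t)|\le\tau\rho^\beta\hat G(t/2)$. So replacing $G(t-\tau)$ by $G(t)$ costs at most a constant times
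\[
t^{-1-\gamma/\beta}\int_0^{t/2}(1+\tau)^{-\kappa/\beta}\,d\tau\lesssim t^{-(\gamma+\omega)/\beta},
\]
because $\omega\le\kappa$ and $\omega<\beta$.
\end{proof}

\section{Proofs of the Proposition and the Theorems}

\subsection{Proof of Proposition \ref{decay}}

Let $\mathcal B$ be the set of $u\in C([0,\infty);L^2)$ with $\sup_t\|u(t)\|_{X(t)}\le R$. By Fatou's lemma, $\mathcal B$ is complete for the distance $\sup_te^{-t}\|u(t)-v(t)\|_2$.

We first check that $\Phi u$ lies in the class \eqref{class} when $u\in\mathcal B$. By Lemma \ref{symbol}, $|k_0|+|k_1'|\lesssim1$, $|k_1|\lesssim\min\{t,\rho^{-1}\}$ and $|k_0'|=\rho^2|k_1|\lesssim\rho$. By \eqref{N1}, $f(u)$ is bounded in $H^{s-1}$. Dominated convergence now gives $\Phi u\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. Continuity in $H^{0,\delta}$ follows from the last assertion of Lemma \ref{linear} and dominated convergence in $\tau$, the integrand being locally bounded by \eqref{majorant}.

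Since $2\sigma-\mu\le\delta-\gamma$, the estimates \eqref{L1}, \eqref{W0}, \eqref{W1} and Lemma \ref{conv} give
\[
\|\Phi u(t)\|_{X(t)}\le C_0N+C_1R^p .
\]
By \eqref{L2} with $j=0$ and $\mu=m$, Lemma A and \eqref{lip},
\begin{equation}\label{contr}
\|\Phi u(t)-\Phi v(t)\|_2\lesssim\int_0^t\big(\|u(\tau)\|_{H^s}+\|v(\tau)\|_{H^s}\big)^{p-1}\|u(\tau)-v(\tau)\|_2\,d\tau .
\end{equation}
Thus $\Phi$ has Lipschitz constant $O(R^{p-1})$ on $\mathcal B$. If $R=2C_0N$ and $N$ is small, $\Phi$ is a contraction of $\mathcal B$, and its fixed point is the required solution. Uniqueness in $C([0,\infty);H^s)$ follows from \eqref{contr} and Gronwall's inequality. \qed

\subsection{Proofs of Theorems \ref{existence} and \ref{profile}}

\begin{proof}[Proof of Theorem \ref{existence}]
The condition $p>p_\sigma$ means $\gamma_p<\frac n2-2\sigma$. So \eqref{gamma} holds, with $\gamma+2\sigma<\frac n2$, for all $\gamma$ slightly larger than $\gamma_p$.

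(Case 1) Here $\gamma_p\ge1-2\sigma$, which forces $n\ge3$. Take $\mu=1$, and take $\gamma$ so close to $\gamma_p$ that $b:=\gamma+2\sigma-1\le\delta$. Then \eqref{delta} holds. Lemma A with this $b$ bounds $\|u_0\|_{(\gamma)}+\|u_1\|_{(\gamma+2\sigma)}$ by a multiple of $N_0$. Also $\|u_1\|_{H^{s-1}}\lesssim\|u_1\|_{(1)}+\|u_1\|_{\dot H^{s-1}}$. Hence $N\lesssim N_0$.

(Case 2) Here $\gamma_p<1-2\sigma$. Take $\gamma<\min\{1-2\sigma,\mu_0,\mu_1-2\sigma\}$ and $\mu=\gamma+2\sigma$. Then \eqref{delta} holds with $\delta=0$, and $N\lesssim N_0$ by Lemma A.

In both cases Proposition \ref{decay} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Apply Lemma \ref{lindiff} to the first two terms of \eqref{Phi}, with $\eta=[\theta-2\sigma]_+$ for $u_0$ and $\eta=\theta$ for $u_1$. Apply Lemma \ref{diff} to the third. It remains to prove that
\begin{equation}\label{Wbound}
W(t)\lesssim t^{-(\gamma+\omega)/\beta}\qquad(t\ge1).
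\end{equation}
Let $0\le\eta\le\min\{1,\eta_0\}$ and $\eta\ne\kappa$. By \eqref{holder}, \eqref{N3} and \eqref{gauss},
\[
W(t)\lesssim t^{-(\gamma+\eta)/\beta}\int_0^{t/2}\ell^{\eta-\beta-\kappa}\,d\tau\lesssim t^{-(\gamma+\min\{\eta,\kappa\})/\beta}.
\]
Take $\eta=\omega$ if $\omega<\kappa$, and $\eta$ slightly larger than $\omega$ if $\omega=\kappa<1$. This proves the theorem except when $\omega=\kappa=1$.

In that case the same computation would lose a logarithm, which we remove by parity. Write $\varphi^-(x)=\varphi(-x)$, and let $U,V$ be the rescalings \eqref{scale} of $u(\tau),F(\tau)$. The theorem is already proved with $\frac12$ in place of $\theta$, and $G$ and $H$ are even. Hence $\|U-U^-\|_2\lesssim\ell^{-\epsilon_1}$ for some $\epsilon_1>0$.

The function $U$ is bounded in each $L^q$, $q\in I$, and $p$ is an interior point of $I$ by Step 4 of the proof of Lemma \ref{nonlinear}. Interpolation therefore gives
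\[
\|V-V^-\|_1\lesssim\|U\|_p^{p-1}\|U-U^-\|_p\lesssim\ell^{-\epsilon_2},\qquad\epsilon_2>0 .
\]
Since $\eta_0>2\nu\ge1$, we can fix $\eta$ with $1<\eta\le\min\{2,\eta_0\}$. Then $\||x|^\eta V\|_1\lesssim1$ by \eqref{N3}, and H\"older's inequality gives
\[
\Big|\int xV\,dx\Big|\le\||x|(V-V^-)\|_1\lesssim\ell^{-\epsilon_3},\qquad\epsilon_3=(1-1/\eta)\epsilon_2>0 .
\]
Now $\hat F(\tau,\xi)=\ell^{-\beta-1}\hat V(\ell\xi)$, and $|e^{-iy}-1+iy|\lesssim|y|^\eta$ for real $y$. Therefore
\[
|\hat F(\tau,\xi)-\hat F(\tau,0)|\lesssim\ell^{-\beta-\epsilon_3}\rho+\ell^{\eta-1-\beta}\rho^\eta .
\]
By \eqref{gauss}, each of these two terms contributes $O(t^{-(\gamma+1)/\beta})$ to $W(t)$. This is \eqref{Wbound}.
\end{proof}

\end{document}
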